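\documentclass[twocolumn,amsmath,amssymb,aps,prl]{revtex4-2}

\begin{document}

\title{Peak Density of Topologically Driven Implosions in Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the implosion caused by suddenly erasing a giant vortex from a repulsive Bose-Einstein condensate becomes arbitrarily strong as the winding $S$ grows. The effect has so far been seen in simulations with $S\le25$. For the planar Gross-Pitaevskii equation with any coupling $G\ge0$, the peak density is at least $cS/(\sqrt S+G\ln S)$, with $c$ a universal constant, once $S$ exceeds a fixed multiple of $1+\sqrt G$. The proof is nonperturbative and rests on the approximate integrability of the radial motion. At fixed $G$ we find the exact asymptotic peak, $\sqrt{S/2\pi}$, and its time profile. We also determine the size of the cloud at the focus, with an upper bound that holds in three dimensions for every trap aspect ratio.
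\end{abstract}

\maketitle

How dense does a converging flow become before its own pressure turns it back? The question goes back to the study of collapsing cavities and converging shocks \cite{Rayleigh,Guderley}. Self-similar solutions show that a classical gas can reach infinite density from smooth initial conditions \cite{MerleEuler,Chen}. So can a repulsive nonlinear Schr\"odinger field, for energy-supercritical nonlinearities in high dimensions \cite{MerleNLS}.

A repulsive Bose-Einstein condensate has no such singularity. Compression instead produces dispersive shocks and ring solitons \cite{Hoefer,Theocharis}, so the peak density is set by strongly nonlinear interference. Large central amplitudes appear, for example, in recent simulations of radial dam breaks \cite{Bristy}. Carles described focusing at a point rigorously when the nonlinearity at the focus is at most comparable to dispersion \cite{Carles1}, and analyzed the approach to the focus when it is stronger \cite{Carles2}.

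Kokmotos, Gangardt, and Barontini \cite{KGB} recently proposed launching an implosion with a \emph{topological quench}. A vortex of large winding $S$ holds the atoms in a ring \cite{Fetter}, and a phase mask cancels the winding. Their simulations, for $S\le25$, show a central density spike followed by polygonal wave fronts. An energy estimate places the onset of the spike near $S\simeq7$ for their parameters. They give no law for its height, which leaves open whether repulsion eventually saturates the effect.

Here we show that it does not. We first compute the size of the cloud at the focus. We then prove our main result, a lower bound on the peak density that is uniform in the interaction strength. Finally we obtain the exact large-$S$ peak at fixed coupling, which shows that the order of the bound is optimal in that limit.

We use the planar Gross-Pitaevskii equation (GPE) in transverse oscillator units,
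\begin{equation}
i\partial_t\psi=(H+G|\psi|^2)\psi,\qquad
H=-\tfrac12\nabla^2+\tfrac12r^2,
\label{gpe}
\end{equation}
with $n=|\psi|^2$ normalized to one. For $N$ atoms with scattering length $a_s$ in a trap of aspect ratio $\lambda$, the coupling is $G=\sqrt{8\pi\lambda}\,Na_s$. The vortex-free Thomas-Fermi cloud has chemical potential $\mu_0=\sqrt{G/\pi}$ and central density $n_0=1/\pi\mu_0$. The parameters of Ref.~\cite{KGB} correspond to $\mu_0\simeq26$.

At $t=0$ the quench replaces the vortex $f(r)e^{iS\theta}$ by $f(r)$. The profile $f$ may be complex, so breathing and ripples left by the preparation are allowed. We take the vortex to be smooth and rapidly decaying. Then $f=O(r^S)$ at the origin, and for large $S$ the global solution of Eq.~\eqref{gpe} has all the regularity and decay used below \cite{Cazenave}. We write $n_{\max}$ for the maximum of $n$ over space and $0\le t\le\pi$. The letters $c$ and $C$ denote positive constants, independent of $S$, $G$, and $f$, whose values may change from line to line.

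The preparation enters through one number. If $E$ is the energy per particle before the quench, we define
\begin{align}
w^2&=2(E-S)=D+\int\Big(r-\frac Sr\Big)^2|f|^2d^2r,\nonumber\\
D&=\int\big(|\nabla f|^2+G|f|^4\big)d^2r .
\label{w}
\end{align}
Since $|r-S/r|\ge|r-k|$ with $k=\sqrt S$, the atoms lie within an RMS distance $w$ of the circle $r=k$. Also $w^2\ge2$, because $E\ge S+1$. We call the positive minimizer of $E$ at fixed $S$ the \emph{stationary vortex}. A trial bump of half-width $d\le k/2$ centered at $r=k$ has $w^2\le C(d^{-2}+d^2+G/kd)$. Taking $2d=\max\{1,(G/k)^{1/3}\}$ shows that the stationary vortex obeys
\begin{equation}
w\le C\big[1+(G/\sqrt S)^{1/3}\big]\qquad(S\ge\sqrt G).
\label{wstat}
\end{equation}

We begin with the size of the cloud. The energy after the quench is $E'=(I_0+D)/2$, where $I=\langle r^2\rangle$ and $I_0=I(0)$. The Pitaevskii-Rosch identity $\ddot I+4I=4E'$ \cite{PR} gives
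\begin{equation}
I(t)=I_0\cos^2t+\dot I(0)\sin t\cos t+D\sin^2t .
\label{size}
\end{equation}
A quarter of a trap period after the quench, therefore,
\begin{equation}
I(\pi/2)\le w^2,\qquad \max_{\mathbf r}n(\mathbf r,\pi/2)\ge\frac1{2\pi w^2}.
\label{moment}
\end{equation}
The second inequality holds because a uniform disk minimizes $I$ at a given maximum density.

Equation~\eqref{moment} also holds for the three-dimensional GPE, with $n$ the column density and $w^2=2(E-S)-\lambda$. There the transverse virial identity reads $\ddot I+4I=4(E'-E_z)$, where the axial kinetic and trap energy satisfies $E_z\ge\lambda/2$. Using $E'=E-\frac12S^2\langle r^{-2}\rangle_0$, we find
\begin{align}
I(\pi/2)&=-I_0+2\int_0^{\pi/2}(E'-E_z)\sin2t\,dt\nonumber\\
&\le2E-\lambda-\langle r^2+S^2/r^2\rangle_0\le w^2 .
\end{align}
Multiplying the trial bump by the axial ground state shows that Eq.~\eqref{wstat} is unchanged.

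For the planar stationary vortex, the compression has a closed form in the Thomas-Fermi approximation. Write the chemical potential as $\mu=S\cosh\sigma$. Then $Gf^2=\mu-r^2/2-S^2/2r^2$ on $Se^{-\sigma}<r^2<Se^{\sigma}$. Normalization and the stationary virial relation $D=I_0-S^2\langle r^{-2}\rangle_0$ give
\begin{align}
(\mu_0/S)^2&=\sinh\sigma\cosh\sigma-\sigma,\nonumber\\
\frac{I(\pi/2)}{I_0}&=1-\frac{3(\sigma\cosh\sigma-\sinh\sigma)}{\sinh^3\sigma}.
\end{align}
The compression $I_0/I(\pi/2)$ is thus a smooth function of $S/\mu_0$ alone. It is about $2.8$ at $S=\mu_0$ and grows as $1.9\,(S/\mu_0)^{4/3}$ for $S\gg\mu_0$.

The spike is much higher than the size of the cloud suggests. Our main result is that, \emph{for every $G\ge0$ and every planar vortex with $w\le c\sqrt S$,}
\begin{equation}
n_{\max}\ge\frac{cS}{w\sqrt S+G\ln S},
\label{main}
\end{equation}
\emph{and this density is reached within a time $Cw/\sqrt S$ of $t=\pi/2$.} For the stationary vortex, or any other obeying Eq.~\eqref{wstat}, we have $w\sqrt S\le C(\sqrt S+G)$. Hence
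\begin{equation}
n_{\max}\ge\frac{cS}{\sqrt S+G\ln S}
\quad\text{for }S\ge C(1+\sqrt G).
\label{mainstat}
\end{equation}
In the strongly interacting range $\mu_0\ll S\le G^2$, this guarantees an amplification $n_{\max}/n_0\ge cS/(\mu_0\ln S)$. Equation~\eqref{moment} gives only $c(S/\mu_0)^{1/3}$.

To prove Eq.~\eqref{main} we construct a quantity that must change when the flow reverses, but cannot change much while the density stays low. We first remove the trap by the scaling transformation \cite{Kagan,PR}
\begin{gather}
\psi(r,t)=\frac{k}{\sqrt{2\pi}\,b}\,v(y,s)\,e^{i\dot br^2/2b},\nonumber\\
b=\cos t+\sin t,\quad y=\frac{kr}{b},\quad s=-\frac{S\cos t}{b}.
\end{gather}
With $g=G/2\pi$ and primes denoting $\partial_y$, the GPE becomes
\begin{equation}
\partial_sv=Q+F,\quad Q=\frac i2v''-ig|v|^2v,\quad F=\frac{iv'}{2y}.
\label{radial}
\end{equation}
The quench occurs at $s=-S$, where $v=\sqrt{2\pi}\,k^{-1}f(y/k)e^{-iy^2/2S}$, and the focus is at $s=0$. Let $\|v\|^2=\int_0^\infty|v|^2y\,dy$. The norm, the energy, and the pseudoconformal quantity $\|yv+isv'\|^2+gs^2\|v^2\|^2$ are conserved \cite{Cazenave}. Evaluating them at the quench with Eq.~\eqref{w} gives
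\begin{equation}
\|v\|=1,\quad\|v'\|\le1+\frac{2w}k,\quad\|yv+isv'\|\le kw .
\label{cons}
\end{equation}

Let $\Lambda\ge3$ be a numerical constant, to be fixed at the end, and suppose $w\le k/2\Lambda$. Define
\begin{equation}
T=\Lambda kw,\qquad M=\max_{|s|\le T,\ y\ge0}|v|^2 .
\end{equation}
Then $\Lambda\le T\le S/2$. The window $|s|\le T$ lies within $|t-\pi/2|\le2\Lambda w/k$, and $n_{\max}\ge SM/4\pi$ because $b^2\le2$. It therefore suffices to show that
\begin{equation}
\delta\equiv\sqrt{MT}+\sqrt{gM\ln T}\ge c .
\label{goal}
\end{equation}
We may assume $\delta\le1/4$, so that $MT\le1$ and $gM\le1/16$.

The first ingredient is the Morawetz identity for the radial momentum \cite{LinStrauss},
\begin{multline}
\frac{d}{ds}\int_0^\infty a'\,\mathrm{Im}(\bar vv')\,y\,dy\\
=\int_0^\infty\Big[a''|v'|^2+\frac g2|v|^4\Delta a-\frac14|v|^2\Delta^2a\Big]y\,dy,
\end{multline}
where $\Delta=\partial_y^2+y^{-1}\partial_y$. Choose $a=\sqrt{y^2+R^2}$ with $R\ge1$. Then $|a'|\le1$, $a''=R^2/a^3$, $\Delta a\ge1/a$, and $\Delta^2a\le7/a^3$. Integrating over the window and using $\|v'\|\le2$ yields
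\begin{equation}
\int_{-T}^T\!ds\int_0^\infty\Big[\frac{R^2|v'|^2}{a^3}+\frac{g|v|^4}{2a}\Big]y\,dy
\le4+\frac{7MT}{2R}\le8 .
\end{equation}
From now on $\iint$ denotes integration over $|s|\le T$ and $y\ge1$, with measure $ds\,dy$. Each shell $R\le y\le2R$ contributes at most $C$ to $\iint|v'|^2$. The region $y\ge T$ contributes at most $8$, by Eq.~\eqref{cons}. Summing over $R=1,2,4,\dots$, and taking $R=1$ for the quartic term, we obtain
\begin{gather}
\iint|v'|^2\le C\ln T,\qquad\iint\frac{|v'|^2}{\sqrt y}\le C,\nonumber\\
g\iint|v|^6\le Mg\iint|v|^4\le CM .
\label{mor}
\end{gather}

The second ingredient is integrability. Without $F$, Eq.~\eqref{radial} is the equation solved by Zakharov and Shabat \cite{ZS}, whose conservation laws are generated by a Riccati equation \cite{Wadati}. Such generating functions give strong a priori estimates in one dimension \cite{KochTataru,HKV}, and following their drift is the basis of soliton perturbation theory \cite{Kivshar}. We will compute the drift caused by $F$ exactly. On $y\ge1$, let $\gamma$ be the small bounded solution of
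\begin{equation}
\gamma'=\zeta\gamma+v-g\bar v\gamma^2,\qquad\zeta=1-i,
\label{ric}
\end{equation}
and define
\begin{equation}
J(s)=-\mathrm{Im}\int_1^\infty(y-1)\,\bar v\gamma\,dy .
\end{equation}
The solution exists because, for $gM\le1/16$, the map $\gamma\mapsto-\int_y^\infty e^{\zeta(y-z)}(v-g\bar v\gamma^2)\,dz$ is a contraction on $\sup|\gamma|\le2\sqrt M$.

Let $L=\partial_y-\zeta+2g\bar v\gamma$. Differentiating Eq.~\eqref{ric} gives
\begin{equation}
L\gamma'=v'-g\gamma^2\bar v',\quad
L\partial_s\gamma=\partial_sv-g\gamma^2\partial_s\bar v .
\label{lin}
\end{equation}
We also need the adjoint function $\beta$, defined by $\beta(1)=0$ and $\beta'+(\zeta-2g\bar v\gamma)\beta=-(y-1)\bar v$. For any decaying $\xi$, integration by parts gives
\begin{equation}
\int_1^\infty(y-1)\,\bar v\xi\,dy=\int_1^\infty\beta\,L\xi\,dy .
\label{dual}
\end{equation}
Since $\mathrm{Re}\,\zeta=1$ and $|2g\bar v\gamma|\le1/4$, the integrating factors of these equations decay exponentially, and
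\begin{gather}
|\gamma|,\ |\beta|/y\le Kv\le4\sqrt M,\qquad|\gamma'|\le2K(v'),\nonumber\\
K\xi(y)\equiv\int_1^\infty e^{-|y-z|/2}|\xi(z)|\,dz .
\label{K}
\end{gather}
By Young's inequality, $K$ is bounded on every $L^q(1,\infty)$. This remains true with any fixed power of $y$ as a weight, because $y/z$ and $z/y$ are at most $1+|y-z|$.

The one-dimensional flow $Q$ would change $\gamma$ at the rate
\begin{equation}
\Gamma=\frac i2\big[v'+\zeta v+(\zeta^2-2g|v|^2)\gamma+g(\bar v'-\zeta\bar v)\gamma^2\big].
\end{equation}
Indeed, substituting Eq.~\eqref{ric} and collecting powers of $\gamma$ verifies the identities
\begin{gather}
L\Gamma=Q-g\gamma^2\bar Q,\qquad\bar Q\gamma+\bar v\Gamma=X',\nonumber\\
X=-\frac i2\big(\bar v'\gamma-\bar v\gamma'-g\bar v^2\gamma^2\big).
\end{gather}
For the radial flow it follows that
\begin{equation}
\partial_s(\bar v\gamma)=X'+\bar F\gamma+\bar v(\partial_s\gamma-\Gamma),
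\label{local}
\end{equation}
where, by Eq.~\eqref{lin},
\begin{align}
L(\partial_s\gamma-\Gamma)&=F-g\gamma^2\bar F\nonumber\\
&=\frac i2\Big[L\Big(\frac{\gamma'}y\Big)+\frac{\gamma'}{y^2}+\frac{2g\gamma^2\bar v'}y\Big].
\end{align}
We multiply Eq.~\eqref{local} by $y-1$, integrate, and apply Eq.~\eqref{dual}. The result is the exact balance law
\begin{multline}
\frac{dJ}{ds}=-\frac12\,\mathrm{Re}\int_1^\infty\Big[\frac{\bar v'\gamma-\bar v\gamma'}{y}+\frac{\beta\gamma'}{y^2}\\
+\frac{2g\beta\gamma^2\bar v'}{y}-g\bar v^2\gamma^2\Big]dy .
\label{balance}
\end{multline}

The first line of Eq.~\eqref{balance} describes diffraction near the axis. By Eqs.~\eqref{mor} and \eqref{K} and the Cauchy-Schwarz inequality, its time integral is at most
\begin{equation}
C\sqrt M\Big(\iint\frac{|v'|^2}{\sqrt y}\Big)^{1/2}\Big(\iint y^{-3/2}\Big)^{1/2}\le C\sqrt{MT}.
\end{equation}
The second line describes the mean-field pressure, and here the choice of $\zeta$ matters. Equation~\eqref{ric} implies
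\begin{equation}
\zeta^2\bar v^2\gamma^2=|v|^4+\bar v^2(\gamma'+g\bar v\gamma^2)(\zeta\gamma-v).
\end{equation}
Because $\zeta^2=-2i$, the term $|v|^4$ drops out of $\mathrm{Re}(\bar v^2\gamma^2)$. Every remaining term contains a derivative or is of sixth order. By H\"older's inequality and Eqs.~\eqref{mor} and \eqref{K}, the second line contributes at most
\begin{multline}
Cg\Big(\iint|v|^6\Big)^{1/2}\Big(\iint|v'|^2\Big)^{1/2}+Cg^2\iint|v|^6\\
\le C\sqrt{gM\ln T}.
\end{multline}
Together these estimates give
\begin{equation}
|J(T)-J(-T)|\le C\delta .
\label{drift}
\end{equation}

We now evaluate $J$ at $s=\pm T$. By Eq.~\eqref{cons}, $v'=ipv+\rho$, with local momentum $p=y/s$ and $\|\rho\|\le1/\Lambda$. The function $\gamma_0=-v/(\zeta-ip)$ satisfies
\begin{equation}
(\partial_y-\zeta)(\gamma-\gamma_0)=\frac{\rho}{\zeta-ip}+\frac{iv}{s(\zeta-ip)^2}-g\bar v\gamma^2 .
\end{equation}
Since $|\zeta-ip|\ge1$ and $K$ is bounded, $\|\gamma-\gamma_0\|\le C(\Lambda^{-1}+gM)$ on $y\ge1$. After replacing $\gamma$ by $\gamma_0$ in $J$, we change the weight to $y$ and extend the integral to the origin. This costs at most $\int_0^\infty|v|^2dy\le2\sqrt M$, as one sees by splitting the integral at $y=M^{-1/2}$. Thus
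\begin{gather}
J(\pm T)=\langle h(p)\rangle+O(\Lambda^{-1}+\delta),\nonumber\\
h(p)=\frac{1+p}{1+(1+p)^2},
\end{gather}
where averages are taken with $|v|^2y\,dy$. At both times, $\langle p^2\rangle^{1/2}\le\|v'\|+\|\rho\|\le1+2/\Lambda$.

At $s=T$ the flow is outgoing. There $p\ge0$ and $h(p)\ge\frac12-\frac14p^2$, so $\langle h\rangle\ge\frac14-C/\Lambda$. At $s=-T$ it is incoming with $p\simeq-1$. To see this, note that $\langle y\rangle\ge S-kw$ at the quench and $|d\langle y\rangle/ds|\le\|v'\|$. Hence $\langle y\rangle\ge T-3kw$ at $s=-T$, which means $\langle p\rangle\le-1+3/\Lambda$. It follows that $\langle(1+p)^2\rangle\le14/\Lambda$, and $|h|\le|1+p|$ gives $|\langle h\rangle|\le\sqrt{14/\Lambda}$. Comparison with Eq.~\eqref{drift} yields
\begin{equation}
\tfrac14\le C(\Lambda^{-1/2}+\delta),
\end{equation}
with $C$ independent of $\Lambda$. Fixing $\Lambda$ large enough proves Eq.~\eqref{goal}, and with it Eq.~\eqref{main}.

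At fixed coupling the spike can be determined exactly. \emph{For the stationary vortex, as $S\to\infty$ with $G$ fixed, or more generally with $G^2\ln S/\sqrt S\to0$,}
\begin{align}
n(0,t)&=\sqrt{S/2\pi}\,\big[\sin^St+o(1)\big],\nonumber\\
n_{\max}&=\sqrt{S/2\pi}\,\big[1+o(1)\big],
\label{sharp}
\end{align}
\emph{uniformly for $0\le t\le\pi$.} To leading order, the height and the duration $S^{-1/2}$ of the spike are independent of the repulsion.

To prove this, we start from $G=0$. The profile is then $\phi=r^Se^{-r^2/2}/\sqrt{\pi S!}$, whose linear propagation is known in optics as that of a hollow Gaussian beam \cite{Cai,Karimi}. The radial modes of $H$ are the Laguerre functions $e_j=L_j(r^2)e^{-r^2/2}/\sqrt\pi$, with energies $2j+1$. They obey \cite{Thangavelu}
\begin{equation}
|e_j|\le e_j(0)=\frac1{\sqrt\pi},\quad\int e_j^4\,d^2r\le C\,\frac{\ln(j+2)}{j+1}.
\label{lag}
\end{equation}
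The coefficients of $\phi$ in this basis are
\begin{equation}
c_j=(-1)^j\binom{S/2}{j}c_0,\quad
c_0^2=\frac{[(S/2)!]^2}{S!}\simeq\frac{\sqrt{\pi S/2}}{2^S}.
\label{cj}
\end{equation}
For $\psi_L=e^{-itH}\phi$, the binomial series gives $|\psi_L(0,t)|^2=2^Sc_0^2\sin^St/\pi$. The binomial coefficients with $j>S/2$ have absolute sum at most one, so $|\psi_L|\le c_0(2^{S/2}+2)/\sqrt\pi$ everywhere. This proves Eq.~\eqref{sharp} for $\psi_L$. It remains to show that $\psi-\psi_L=o(S^{1/4})$ uniformly.

Let $\|\cdot\|_2$ be the norm in the plane, and let $\|\cdot\|_4$ and $\|\cdot\|_{4/3}$ be space-time norms over $0\le t\le\pi$. For radial $u$ we use the estimate
\begin{align}
\|u\|_Y&\equiv\|u\|_4+\sup_r\Big(\int_0^\pi|u(r,t)|^2dt\Big)^{1/2}\nonumber\\
&\le C\big(\|u|_{t=0}\|_2+\|(i\partial_t-H)u\|_{4/3}\big).
\label{Y}
\end{align}
For the first term this is the Strichartz inequality for the oscillator \cite{Cazenave}. For the second, the source-free case follows from Parseval's identity in time and Eq.~\eqref{lag}. The dual Strichartz inequality then bounds the Duhamel integral taken over all of $[0,\pi]$. The Christ-Kiselev lemma \cite{CK}, by which a bounded operator from $L^p_t$ to $L^q_t$ with $p<q$ stays bounded under causal truncation, completes Eq.~\eqref{Y}.

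Equation~\eqref{cj} gives $\max|c_j|\le CS^{-1/4}$ and $\sum|c_j|\le CS^{1/4}$, and the coefficients with $j<S/8$ are exponentially small. The Hausdorff-Young inequality in time, Minkowski's inequality, and Eq.~\eqref{lag} then give
\begin{align}
\|\psi_L\|_4&\le C\Big[\sum_j|c_j|^{4/3}\Big(\int e_j^4\,d^2r\Big)^{1/3}\Big]^{3/4}\le C\epsilon,\nonumber\\
\epsilon&=(\ln S/\sqrt S)^{1/4}.
\end{align}
Our hypothesis is $G\epsilon^2\to0$. The oscillator has a gap of $2$ at fixed winding, so comparing the energies of $f$ and $\phi$ shows that $\|f-\phi\|_2^2\le\frac G2\int\phi^4d^2r\le CG/\sqrt S=o(\epsilon^2)$. By Eq.~\eqref{Y}, $\|\psi-\psi_L\|_Y\le o(\epsilon)+CG\|\psi\|_4^3$, and the same holds on every shorter time interval. Continuity in the length of the interval implies
\begin{equation}
\|\psi\|_4\le C\epsilon,\qquad\|\psi-\psi_L\|_Y=o(\epsilon).
\label{close}
\end{equation}

A pointwise bound requires one time derivative. The function $\chi=(i\partial_t-S/2)\psi$ solves
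\begin{equation}
(i\partial_t-H)\chi=G(2|\psi|^2\chi-\psi^2\bar\chi),
\end{equation}
so Eqs.~\eqref{Y} and \eqref{close} give $\|\chi\|_Y\le C\|\chi|_{t=0}\|_2$. The stationary equation
\begin{equation}
-\nabla^2f+(r-S/r)^2f+2Gf^3=2(\mu-S)f
\label{stat}
\end{equation}
shows that $0\le\mu-S\le w^2\le C$, and that $\|\chi|_{t=0}\|_2\le w^2+SZ/2$ with $Z=\|(1-S/r^2)f\|_2$. Multiplying Eq.~\eqref{stat} by $f/r^2$, integrating, and dropping the positive terms $|\nabla(f/r)|^2$ and $2Gf^4/r^2$, we find
\begin{equation}
Z^2\le2w^2\|f/r^2\|_2+\|f/r^2\|_2^2 .
\end{equation}
Since $\|f/r^2\|_2\le(1+Z)/S$, we get $Z\le C/\sqrt S$ and $\|\chi\|_Y\le C\sqrt S$. The same bound holds for $\psi_L$, which is the case $G=0$. For $u=\psi-\psi_L$, the fundamental theorem of calculus in time now gives
\begin{equation}
|u|^2\le\frac{\|u\|_Y^2}{\pi}+2\|u\|_Y\|(i\partial_t-\tfrac S2)u\|_Y=o(\sqrt S)
\end{equation}
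at every point. This proves Eq.~\eqref{sharp}.

The solution also identifies the nature of the spike. At $G=0$ one has $D=1$, so the cloud at the focus has exactly the RMS radius of the oscillator ground state. Reference~\cite{KGB} attributes the spike to the occupation of that state. Its population, however, is $c_0^2$, about $2\times10^{-7}$ at $S=25$. The spike arises instead from about $\sqrt S$ excited modes near $j=S/4$, which come into phase at the center.

We have assumed axisymmetry, which the ideal protocol preserves. If a state is invariant up to a phase under some rotation, multiplication by $e^{im\theta}$ keeps that property, and so does the GPE by uniqueness. The polygons of Ref.~\cite{KGB} therefore need a seed that breaks the symmetry, such as a grid or an imperfect mask. We have not computed their growth. Equation~\eqref{size} holds with or without such a seed.

In conclusion, a topological quench produces arbitrarily high peak densities in the planar GPE at every strength of the repulsion. Equation~\eqref{mainstat} guarantees nearly linear growth with $S$ while interactions dominate, and Eq.~\eqref{sharp} gives the exact square-root law that eventually takes over. Equating the mean-field energy $Gn$ to the infall energy $S/2$ suggests that $S/G$ is the true order in the first regime, but we have not proved a matching upper bound there. Our constants are not optimized, so the peak-density results do not locate the onset seen at $S\simeq7$. They apply to an oblate condensate as long as $Gn\ll\lambda$. Beyond that point the axial motion is excited, and Eq.~\eqref{moment} continues to bound the column density from below.

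\end{document}
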